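\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs,enumitem,hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{observation}
\declaretheorem[sibling=theorem,style=definition]{definition}

\newcommand{\dist}{\operatorname{dist}_U}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\Dense}{\operatorname{Dense}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\ins}{\operatorname{ins}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\avg}{\bar d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wone}{\mathsf{W}[1]}
\newcommand{\onemed}{\textsc{Ulam Metric $1$-Median}}
\newcommand{\kmed}{\textsc{Ulam Metric $k$-Median}}

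\title{Medians of Permutations under the Ulam Metric:\\ Rigidity and Tight Parameterized Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Ulam median of $m$ permutations of $n$ symbols is a permutation that minimizes the total number of symbol moves needed to reach them. Finding one is NP-hard already for $m=4$. The known fixed-parameter algorithm is for the total distance $d$, a parameter that is large whenever the input contains many distinct permutations.

We prove a rigidity theorem: in polynomial time one can single out $\Oh(d/m)$ symbols such that every optimal median arranges all other symbols in one known order. It leads to an exact algorithm with running time
\[
2^{\Oh(d/m)}\cdot(\Delta+1)^{\Oh(\min\{m,\,d/m\})}\cdot(mn)^{\Oh(1)},
\]
where $\Delta$ is the largest distance between two inputs. Thus the Ulam median is fixed-parameter tractable by $\Delta$ alone, for any number of inputs. Up to polynomial factors, it can be found in time $2^{\Oh(\Delta\log\Delta)}$, and also in time $2^{\Oh(d)}$. The second bound answers a question of Bai, Fomin, Golovach, More, and Wietheger (ICALP 2026). Both bounds are optimal under the Exponential Time Hypothesis (ETH).

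For the average distance $d/m$ we show that the problem is $\Wone$-hard, unlike its counterpart for Kendall's tau, but admits a parameterized approximation scheme. For clustering with $k$ medians we obtain the bound $2^{\Oh(d)}k^{\Oh(\sqrt d)}$, and we show that the exponent of $k$ is optimal under ETH up to a factor of $\log d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In rank aggregation, several voters order the same alternatives, and one ordering has to represent them all. The task comes from social choice, and it also appears in search and in the comparison of genomes. Its most common formalization fixes a distance between permutations and asks for a \emph{median} of the inputs $\pi_1,\dots,\pi_m$, that is, a permutation $\sigma$ minimizing
\[
\sum_{i=1}^m \operatorname{dist}(\sigma,\pi_i).
\]
Two distances have received most of the attention. Kendall's tau charges for every pair of alternatives that is ordered differently. The Ulam metric charges for every alternative that has to be moved, however far it travels. It is the version of edit distance for permutations.

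Medians under Kendall's tau, called Kemeny rankings, admit a polynomial-time approximation scheme~\cite{KMS} and a subexponential algorithm in the total distance~\cite{KS}. They are also fixed-parameter tractable in the \emph{average} and in the \emph{maximum} distance between the inputs~\cite{BFGNR,BGKN}. These two parameters describe how much the voters disagree, and they do not grow with the number of voters.

Less is known for the Ulam metric. A median of three permutations can be found in polynomial time~\cite{CDK}. The general problem is NP-hard~\cite{FGHK}, and even for four permutations it is NP-hard to approximate within $35/34-\varepsilon$~\cite{Four}. The best published polynomial-time approximation ratio is $1.968$~\cite{CDN}. Exact parameterized algorithms were first considered by Bai, Fomin, Golovach, More, and Wietheger~\cite{Bai}. For clustering with $k$ medians and total distance $d$, they proved $\Wone$-hardness in $d$, a polynomial kernel in $k+d$, and a running time of $(kd)^{\Oh(d)}$ plus a polynomial. They asked whether the dependence on $d$ can be made single-exponential or subexponential, and noted that this is open for $k=1$.

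The total distance is a restrictive parameter. An instance with $k$ medians and total distance $d$ has at most $k+d$ distinct permutations. A thousand different rankings, each two moves away from a common one, already give a parameter of about a thousand or more. To our knowledge, no fixed-parameter algorithm for the Ulam median was known for a parameter that stays small on such inputs. This raises the following question:
\begin{quote}
\emph{How hard is it to compute an exact Ulam median of many rankings that are close to each other?}
\end{quote}

\subsection{Medians under the Ulam Metric: Definitions and Main Results}

We write $\dist$ for the Ulam distance; Section~\ref{sec:prelim} has the definitions. We study the following problem from~\cite{Bai} and its case $k=1$, which we call \onemed.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\kmed\\[3pt]
\begin{tabular}{@{}lp{0.86\textwidth}@{}}
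\emph{Input:} & A multiset $\Pi=\{\pi_1,\dots,\pi_m\}$ of permutations of an alphabet $\Sigma$ with $n$ symbols, and integers $k$ and $d$.\\
\emph{Task:} & Decide whether there are permutations $\sigma_1,\dots,\sigma_k$ of $\Sigma$ with $\sum_{i=1}^m\min_{j}\dist(\sigma_j,\pi_i)\le d$.
\end{tabular}
\end{minipage}}
\end{center}

The medians need not belong to $\Pi$. Besides the total distance $d$, we consider the \emph{average distance} and the \emph{diameter},
\[
\avg=d/m
\qquad\text{and}\qquad
\Delta=\max_{i,j}\dist(\pi_i,\pi_j).
\]
For one median we determine the parameterized complexity for each of $\avg$, $\Delta$, and $d$, with running times that are optimal under ETH. Table~\ref{tab:results} lists the bounds. The next two subsections state the theorems and explain the ideas, and Sections~\ref{sec:one} and~\ref{sec:k} contain the proofs.

\begin{table}[h]
\centering
\caption{Overview of the results. Factors polynomial in $mn$ are omitted.}\label{tab:results}
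\smallskip
\small
\begin{tabular}{lllll}
\toprule
Problem & Parameter & Previously & This paper & Excluded under ETH\\
\midrule
$1$-median & $\avg$ & $n^{\Oh(\avg)}$ (brute force) & $(\Delta+1)^{\Oh(\avg)}$, $\Wone$-hard & $f(\avg)\,(mn)^{o(\avg)}$\\
$1$-median & $\Delta$ & $n^{\Oh(\Delta)}$ (brute force) & $2^{\Oh(\Delta\log\Delta)}$ & $2^{o(\Delta\log\Delta)}$\\
$1$-median & $d$ & $d^{\Oh(d)}$ \cite{Bai} & $2^{\Oh(d)}$ & $2^{o(d)}$\\
$k$-median & $k+d$ & $(kd)^{\Oh(d)}$ \cite{Bai} & $2^{\Oh(d)}k^{\Oh(\sqrt d)}$ & $f(d)\,k^{o(\sqrt d/\log d)}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Contributions and Techniques for \textsc{Ulam Metric 1-Median}}

Some input lies within distance $\avg$ of the median, so exhaustive search takes time $m\cdot n^{\Oh(\avg)}$ times a polynomial. Our first result says that this cannot be substantially improved in terms of $\avg$ alone. It also says that trying all $n!$ permutations is optimal up to a constant in the exponent.

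\begin{restatable}{theorem}{thmAverage}\label{thm:average}
\onemed{} is $\Wone$-hard parameterized by $\avg$. Unless ETH fails, it can be solved neither in $f(\avg)\cdot(mn)^{o(\avg)}$ time for a computable function $f$, nor in $2^{o(n\log n)}\cdot m^{\Oh(1)}$ time.
\end{restatable}

In the reduction, almost all inputs are close to the median. They fix the order of all but $t$ symbols and are indifferent to where those $t$ symbols go. A few distant inputs break the ties, and each of them rewards one pair of positions. Encoding a vertex by the position of a symbol is an idea from~\cite{Bai}. There the hardness comes from choosing the clusters, whereas here there is only one cluster.

The hard instances have few symbols whose place is in doubt. The structural core of the paper is that \emph{every} instance has this form. Let $\cost(\sigma)=\sum_i\dist(\sigma,\pi_i)$, and call $\sigma$ an \emph{optimal median} if it minimizes this sum.

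\begin{restatable}[Rigidity]{theorem}{thmRigid}\label{thm:rigid}
Given $\Pi$ and any permutation $\rho$ of $\Sigma$, one can compute in polynomial time a set $H\subseteq\Sigma$ with $|H|\le 256\cdot\cost(\rho)/m$ such that every optimal median orders $\Sigma\setminus H$ in the same way as $\rho$.
\end{restatable}

The best input is a $2$-approximate median, so taking it as $\rho$ gives $|H|=\Oh(\avg)$. Theorem~\ref{thm:rigid} plays the role that the partial kernel of Betzler et al.~\cite{BGKN} plays for Kemeny rankings. It is known that few symbols can be misaligned in many inputs, and this is used in the approximation algorithm of Chakraborty, Das, and Krauthgamer~\cite{CDK}. For an exact algorithm we must locate those symbols without knowing the median, and we cannot afford to miss one. Counting how often a symbol is misaligned with $\rho$ does not locate them. A symbol that is aligned in most inputs may still be worth moving, because it obstructs a long block.

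We therefore look at the density of the differences from $\rho$ in \emph{all} intervals around a symbol. Density conditions of this kind go back to monotonicity testing~\cite{Spot,ACCL}, and the number of symbols violating one is bounded by the Hardy--Littlewood maximal inequality. We show that a symbol with low density in every interval belongs to every longest common subsequence. Such symbols enclose each region in which an optimal median departs from $\rho$. Restoring the order of $\rho$ in the region would improve the median unless the inputs themselves differ densely from $\rho$ there, and this last condition can be checked.

It remains to insert the symbols of $H$ into a fixed string. For few inputs we use a banded alignment of all inputs that also records the subset of $H$ used so far. For many inputs we show that insertions more than $\Oh(\Delta)$ positions apart do not interact. Together the two methods give our main algorithm.

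\begin{restatable}{theorem}{thmMain}\label{thm:main}
\onemed{} can be solved in $2^{\Oh(\avg)}\cdot(\Delta+1)^{\Oh(\min\{m,\avg\})}\cdot(mn)^{\Oh(1)}$ time. On a YES-instance the algorithm returns an optimal median.
\end{restatable}

\begin{restatable}{corollary}{corTimes}\label{cor:times}
Up to factors polynomial in $mn$, \onemed{} can be solved
\begin{enumerate}[label=(\alph*),nosep]
\item in $2^{\Oh(\Delta\log\Delta)}$ time;
\item in $2^{\Oh(d/m)}$ time if $m^2\log d=\Oh(d)$;
\item in $m^{\Oh(d/m)}$ time, and hence in $2^{\Oh(d)}$ time.
\end{enumerate}
\end{restatable}

Since $\Delta\le n$, Theorem~\ref{thm:average} shows that (a) is optimal. The same theorem excludes exact fixed-parameter algorithms for the average distance, but an arbitrarily small error removes this obstacle.

\begin{restatable}{theorem}{thmScheme}\label{thm:scheme}
Let $\OPT$ be the cost of an optimal median and let $\avg=\OPT/m$. For $0<\varepsilon\le1$, a permutation of cost at most $(1+\varepsilon)\OPT$ can be computed in $(2+\avg/\varepsilon)^{\Oh(\avg)}\cdot(mn)^{\Oh(1)}$ time.
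\end{restatable}

By Corollary~\ref{cor:times}(c), the running time is subexponential in $d$ as soon as $m$ tends to infinity. For fixed $m$ it cannot be. The following bound comes from tracking the parameter in the four-permutation reduction of Azgor et al.~\cite{Four}; the construction is theirs.

\begin{restatable}{theorem}{thmFour}\label{thm:four}
Unless ETH fails, there is a constant $c>0$ such that, for every fixed $m$ divisible by four, \onemed{} on $m$ permutations cannot be solved in $2^{cd/m}\cdot n^{\Oh(1)}$ time.
\end{restatable}

\subsection{Contributions and Techniques for \textsc{Ulam Metric $k$-Median}}

Since \kmed{} is $\Wone$-hard in $d$~\cite{Bai}, a running time of the form $2^{\Oh(d)}\cdot(mn)^{\Oh(1)}$ is not to be expected for all $k$. We determine the necessary dependence on $k$ up to a logarithmic factor in the exponent.

\begin{restatable}{theorem}{thmKLower}\label{thm:klower}
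Unless ETH fails, \kmed{} cannot be solved in $f(d)\cdot(mn)^{o(\sqrt d/\log d)}$ time for any computable function $f$, even when $k\le m$.
\end{restatable}

The reduction of~\cite{Bai} turns a clique of size $t$ into a budget of order $t^5$. We keep its two ingredients, a private signature for each edge and a movable symbol for each color. A sharper count shows that short signatures suffice, so that a pattern graph with $e$ edges needs a budget of only $\Oh(e^2)$.

\begin{restatable}{theorem}{thmKUpper}\label{thm:kupper}
\kmed{} can be solved in $2^{\Oh(d)}\cdot k^{\Oh(\sqrt d)}+(mn)^{\Oh(1)}$ time.
\end{restatable}

In particular, the problem is single-exponential in $d$ for all $k\le2^{\sqrt d}$. Following Fomin, Golovach, and Simonov~\cite{FGS}, we use color coding to treat the clusters separately. A cluster with at most $\sqrt d$ distinct members can be guessed and passed to Corollary~\ref{cor:times}. A larger cluster has a member within distance $\sqrt d$ of its median, so we can guess the median.

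\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.}
Let $[n]=\{1,\dots,n\}$. No string in this paper repeats a symbol. A permutation of $\Sigma$ is a string that contains all of its symbols. For a string $x$, we write $x|_S$ for its subsequence on the symbols in $S$, and $x_{<u}$ and $x_{>u}$ for its parts before and after a symbol $u$. A common subsequence of two strings is determined by its set of symbols, and we identify it with that set. The largest size of a common subsequence of $x$ and $y$ is $\LCS(x,y)$.

\paragraph{Ulam distance.}
A \emph{move} takes one symbol out of a permutation and puts it back anywhere. The least number of moves turning $\sigma$ into $\pi$ is $\dist(\sigma,\pi)=n-\LCS(\sigma,\pi)$. This is a metric, and it can be computed in $\Oh(n\log n)$ time. If $u$ belongs to some longest common subsequence of $x$ and $y$, then
\begin{equation}\label{eq:split}
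\LCS(x,y)=\LCS(x_{<u},y_{<u})+1+\LCS(x_{>u},y_{>u}).
\end{equation}
We write $\OPT$ for the cost of an optimal median.

\begin{observation}\label{obs:best}
Let $\rho\in\Pi$ be an input of least cost. Then $\cost(\rho)\le2\OPT$ and $\cost(\rho)/m\le\Delta\le\cost(\rho)$.
\end{observation}
\begin{proof}
For an optimal median $\sigma$, summing $\dist(\pi_i,\pi_j)\le\dist(\pi_i,\sigma)+\dist(\sigma,\pi_j)$ over all $i$ and $j$ gives $\sum_j\cost(\pi_j)\le2m\OPT$. Every term of $\cost(\rho)$ is at most $\Delta$. Finally, $\dist(\pi_i,\pi_j)\le\dist(\pi_i,\rho)+\dist(\rho,\pi_j)\le\cost(\rho)$ for $i\ne j$.
\end{proof}

\paragraph{Parameterized complexity.}
We use the standard terminology of~\cite{Book}. Our lower bounds start from the following results, each of which assumes ETH. Here $f$ is any computable function.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L:sat} For some $c_0>0$, \textsc{3-SAT} on formulas with $L$ literal occurrences has no $2^{c_0L}L^{\Oh(1)}$-time algorithm~\cite{IPZ}.
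\item\label{L:clique} Finding a clique of size $t$ in an $N$-vertex graph has no $f(t)N^{o(t)}$-time algorithm~\cite{CHKX}. This problem is also $\Wone$-hard in $t$.
\item\label{L:perm} Given a graph on $[t]\times[t]$, finding a clique with exactly one vertex in every row and in every column has no $2^{o(t\log t)}$-time algorithm~\cite{LMS}.
\item\label{L:psi} In \textsc{Partitioned Subgraph Isomorphism} we are given a pattern graph $F$ with $e$ edges and a graph $G$ whose vertices are partitioned into classes $V_a$, $a\in V(F)$. The task is to choose $v_a\in V_a$ so that $v_av_b\in E(G)$ for all $ab\in E(F)$. This problem has no $f(F)|V(G)|^{o(e/\log e)}$-time algorithm~\cite{Marx}.
\end{enumerate}
For color coding~\cite{AYZ} we use the following construction~\cite{NSS}. For $s\le M$, one can compute in $2^{\Oh(s)}M^{\Oh(1)}$ time a family of maps $[M]\to[s]$ such that every subset of $[M]$ of size at most $s$ is mapped injectively by one of them.

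\section{The Complexity of \textsc{Ulam Metric 1-Median}}\label{sec:one}

We begin with the hardness for the average distance. We then prove the rigidity theorem and derive the algorithms from it. The section ends with the lower bound for a fixed number of inputs.

\subsection{Lower Bound for the Average Distance}

Let $\Gamma$ be a graph on $[t]\times\mathbb Z_N$ with edge set $E$, where $t\ge2$ and $N>2t$, and suppose that no edge lies inside a row or a column. We reduce the question whether $\Gamma$ has a clique that meets every row.

The alphabet consists of \emph{floating} symbols $x_1,\dots,x_t$ and of the symbols of a \emph{frame} $P=Q\,B\,C$. The string $Q$ has $t$ symbols and $C$ has $4N+1$ symbols. The string $B$ is a concatenation of $N$ \emph{slots} $\ell_g\,\ell'_g\,r'_g\,r_g$, one for each $g\in\mathbb Z_N$. Thus $n=2t+8N+1$. A floating symbol is \emph{in slot $g$} if it stands between $\ell'_g$ and $r'_g$. A permutation is \emph{canonical} if it contains $P$ as a subsequence and every floating symbol is in some slot. There are two kinds of inputs.
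\begin{itemize}
\item For $j\in\mathbb Z_N$, let $\lambda_j$ be the canonical permutation with $x_a$ in slot $a+j$ for all $a\in[t]$. We take $R=n|E|+1$ copies of each $\lambda_j$.
\item For an edge $f=\{(a,u),(b,v)\}$ we take one permutation $\pi_f=J_f\,Q\,C\,B_f$. Here $B_f$ is $B$ with $x_a$ in slot $u$ and $x_b$ in slot $v$, and $J_f$ lists the other $t-2$ floating symbols.
\end{itemize}

We will use the following fact twice. Let $P'$ be $P$ or $B$. Suppose that $\tau$ arises from $P'$ by putting at most one floating symbol in each slot, and that $\sigma$ contains $P'$ as a subsequence. Then
\begin{equation}\label{eq:slots}
\LCS(\sigma,\tau)=|P'|+\bigl|\{a: x_a\text{ is in the same slot in }\sigma\text{ and in }\tau\}\bigr|.
\end{equation}
Indeed, $P'$ and these symbols form a common subsequence. Conversely, a common subsequence that uses any other floating symbol omits one of its two neighbors in $\tau$, and different floating symbols have different neighbors.

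\begin{lemma}\label{lem:shift}
Every permutation $\sigma$ satisfies $\sum_j\LCS(\sigma,\lambda_j)\le N|P|+t$. Equality holds exactly when $\sigma$ is canonical.
\end{lemma}
\begin{proof}
For each $a$ and $g$, exactly one $\lambda_j$ has $x_a$ in slot $g$. If $\sigma$ contains $P$, then by~\eqref{eq:slots} the sum equals $N|P|$ plus the number of floating symbols that are in a slot of $\sigma$. This proves the lemma for such $\sigma$.

Otherwise, fix a longest common subsequence $K$ of $\sigma$ and $P$, and let $\kappa=|P|-|K|\ge1$. Say that slot $g$ \emph{encloses} $x_a$ if, in $\sigma$, one of $\ell_g,\ell'_g$ precedes $x_a$ and one of $r'_g,r_g$ follows it. The slots contained in $K$ occupy disjoint ranges of $\sigma$, and at most $\kappa$ slots are not contained in $K$. So at most $\kappa+1$ slots enclose any given $x_a$.

Let $z_j$ be the number of indices $a$ such that slot $a+j$ encloses $x_a$. Then $\sum_jz_j\le t(\kappa+1)$. A common subsequence of $\sigma$ and $\lambda_j$ omits some number $\kappa'\ge\kappa$ of frame symbols. If it uses $x_a$ and slot $a+j$ does not enclose $x_a$, then it omits both left symbols or both right symbols of that slot. Its size is therefore at most $|P|-\kappa'+\kappa'/2+z_j\le|P|-\kappa/2+z_j$. Summing over $j$ and using $N>2t$, we get
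\[
\sum_j\LCS(\sigma,\lambda_j)\le N|P|-N\kappa/2+t(\kappa+1)<N|P|+t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:edge}
Let $\sigma$ be canonical and let $f=\{(a,u),(b,v)\}\in E$. Then $\LCS(\sigma,\pi_f)=t+4N+2$ if $\sigma$ has $x_a$ in slot $u$ and $x_b$ in slot $v$. Otherwise $\LCS(\sigma,\pi_f)=t+4N+1$.
\end{lemma}
\begin{proof}
All of $J_f$ precedes $Q$ in $\pi_f$ and follows $Q$ in $\sigma$. So a common subsequence has at most $t$ symbols from $J_fQ$. Likewise, it cannot use both $C$ and $B_f$. Since $Q$ precedes $C$ and $B_f$ in both permutations, we obtain
\[
\LCS(\sigma,\pi_f)=t+\max\{4N+1,\LCS(\sigma,B_f)\}.
\]
By~\eqref{eq:slots}, $\LCS(\sigma,B_f)$ equals $4N+2$ if both symbols are in the prescribed slots, and is at most $4N+1$ otherwise.
\end{proof}

\thmAverage*
\begin{proof}
Minimizing the cost is the same as maximizing the sum of the $\LCS$ values with the inputs. The edge inputs contribute less than $R$ to this sum, so by Lemma~\ref{lem:shift} every optimal median is canonical. A canonical permutation selects one vertex in each row of $\Gamma$, and every selection occurs. By Lemma~\ref{lem:edge}, its sum is
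\[
T_0=R(N|P|+t)+|E|(t+4N+1)
\]
plus the number of edges among the selected vertices. With $d=mn-T_0-\binom t2$, we thus have a YES-instance exactly when $\Gamma$ has the required clique. The construction takes polynomial time. Since $m=RN+|E|$ and $d\le RNt+n|E|$, we have $\avg\le t+1$.

Given an instance $(G,t)$ of \ref{L:clique}, use the vertices of $G$ as columns, adding isolated vertices until $N>2t$. Join $(a,u)$ to $(b,v)$ when $a\neq b$ and $uv\in E(G)$. This proves $\Wone$-hardness and the first time bound.

Given an instance of \ref{L:perm}, delete the edges inside rows and columns, and add $t+1$ columns of isolated vertices. Now $n=\Oh(t)$ and $m=t^{\Oh(1)}$, which proves the second time bound.
\end{proof}

\subsection{Rigidity of Optimal Medians}

Fix the permutation $\rho$, and rename the symbols so that $\rho=1\,2\cdots n$. In this subsection we add two \emph{sentinels}, $0$ at the front and $n+1$ at the back of every permutation. They belong to all common subsequences that we consider and are not counted as symbols.

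\begin{definition}[Windows and dense symbols]
A \emph{window} is an open real interval $I=(a,b)$ with integers $0\le a<b\le n+1$ and $b-a\ge2$. Its \emph{size} $|I|=b-a-1$ is the number of symbols in it. A \emph{measure} $\mu$ puts nonnegative weights on finitely many points of $(0,n+1)$, and $\|\mu\|$ is its total weight. A window $I$ is \emph{$\mu$-dense} if $\mu(I)\ge|I|$. The set of all symbols that lie in a $\mu$-dense window is $\Dense(\mu)$.
\end{definition}

For $S\subseteq\Sigma$, let $\one_S$ be the measure with weight one on each symbol of $S$. The next lemma is the one-dimensional maximal inequality.

\begin{lemma}\label{lem:cover}
The $\mu$-dense windows contained in an interval $W$ cover at most $2\mu(W)$ symbols. In particular, $|\Dense(\mu)|\le2\|\mu\|$.
\end{lemma}
\begin{proof}
Take a minimal subfamily of these windows with the same union. If three intervals share a point, then one of them is contained in the union of the other two. So every point lies in at most two windows of the subfamily, and their sizes sum to at most $\sum_I\mu(I)\le2\mu(W)$.
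\end{proof}

\paragraph{The set $H$.}
For each $i\in[m]$, fix a longest common subsequence $K_i$ of $\rho$ and $\pi_i$. We define a measure $\mu_i$ that records where $\pi_i$ differs from $\rho$. Every symbol $y\notin K_i$ contributes one unit of weight at $y$. It contributes a second unit at $p+\frac12$, where $p$ is the last element of $K_i$ before $y$ in $\pi_i$. Then $\|\mu_i\|=2\dist(\rho,\pi_i)$. For a window $I=(a,b)$ with $a,b\in K_i$ we have
\begin{equation}\label{eq:mass}
\mu_i(I)=\del_i(I)+\ins_i(I),
\end{equation}
where $\del_i(I)$ counts the symbols outside $K_i$ that lie in $I$, and $\ins_i(I)$ counts the symbols outside $K_i$ that stand between $a$ and $b$ in $\pi_i$. We set
\begin{align*}
E_i&=\Dense(2\mu_i), &
H_0&=\{x\in\Sigma: x\in E_i\text{ for more than }m/8\text{ indices }i\},\\
\nu&=\frac1m\sum_{i=1}^m\mu_i, &
H&=\Dense(32\nu+\one_{H_0}).
\end{align*}
All these sets can be computed in polynomial time by inspecting every window. Let $D=\cost(\rho)/m$. Lemma~\ref{lem:cover} gives $|E_i|\le8\dist(\rho,\pi_i)$, and hence $|H_0|\le64D$. As $\|\nu\|=2D$, it also gives
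\begin{equation}\label{eq:Hsize}
|H|\le2(64D+64D)=256D.
\end{equation}
Every symbol $y\notin K_i$ belongs to $E_i$, because of the window $(y-1,y+1)$.

Now let $\sigma$ be a permutation and $K$ a longest common subsequence of $\sigma$ and $\rho$. Put
\[
X=\Sigma\setminus K\qquad\text{and}\qquad X^+=\Dense(4\cdot\one_X)\supseteq X.
\]
The set $X$ records only which symbols $\sigma$ moves. It matters below that we need no information about their destinations, since an optimal median may move them far away from $H$.

\begin{lemma}\label{lem:anchor}
A symbol $u\notin E_i\cup X^+$ belongs to every longest common subsequence of $\sigma$ and $\pi_i$.
\end{lemma}
\begin{proof}
The set $B=K\cap K_i$ is a common subsequence of $\rho$, $\sigma$, and $\pi_i$, and it contains $u$. Suppose that a longest common subsequence $A$ of $\sigma$ and $\pi_i$ avoids $u$. Let $a<u<b$ be the nearest elements of $A\cap B$ on the two sides of $u$, possibly sentinels, and let $I=(a,b)$. Let $A'$ be the part of $A$ that stands strictly between $a$ and $b$ in $\sigma$, and thus also in $\pi_i$.

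Replacing $A'$ by $B\cap I$ in $A$ gives another common subsequence of $\sigma$ and $\pi_i$. Hence $|B\cap I|\le|A'|$. Consider a symbol $y\in A'$. If $y\notin K_i$, then $\ins_i(I)$ counts it. If $y\in K_i$, then $y\in I$, since it stands between $a$ and $b$ in $\pi_i$. In that case $y\notin B$ by the choice of $a$ and $b$, so $y\in X$. This shows that $|A'|\le\ins_i(I)+|X\cap I|$.

Every symbol of $I$ is in $B$, outside $K_i$, or in $X$. Together with~\eqref{eq:mass}, this yields
\[
|I|\le|B\cap I|+\del_i(I)+|X\cap I|\le\mu_i(I)+2|X\cap I|.
\]
But $I$ contains $u$, so $\mu_i(I)<|I|/2$ and $|X\cap I|<|I|/4$. This is a contradiction.
\end{proof}

The next lemma bounds what an optimal median can do between two such symbols.

\begin{lemma}\label{lem:repair}
Suppose that $\sigma$ is an optimal median. Let $W=(u,v)$ be a window such that neither $u$ nor $v$ belongs to $X^+\cup H_0$. Then $|X\cap W|\le4\nu(W)$.
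\end{lemma}
\begin{proof}
Let $Y=X\cap W$ and $s=|Y|$. Since $u,v\in K$, the symbols of $K\cap W$ stand between $u$ and $v$ in $\sigma$, in increasing order. We can therefore move the symbols of $Y$ so that all symbols of $W$ stand between $u$ and $v$ in increasing order. Call the result $\sigma'$. No other symbol is moved, so for every $i$,
\begin{equation}\label{eq:any}
\dist(\sigma',\pi_i)\le\dist(\sigma,\pi_i)+s.
\end{equation}

Call an index $i$ \emph{regular} if $u,v\notin E_i$. As $u,v\notin H_0$, at least $3m/4$ indices are regular. Fix a regular $i$ and a longest common subsequence $A$ of $\sigma$ and $\pi_i$. We have $u,v\in K_i$, and $u,v\in A$ by Lemma~\ref{lem:anchor}. Let $A'$ be the part of $A$ strictly between $u$ and $v$, and let $A''=A\setminus A'$. We need three bounds.
\begin{itemize}
\item The set $A'\cap K_i$ is a common subsequence of $\sigma$ and $\rho$ that stands between $u$ and $v$ in both. It could replace $K\cap W$ in $K$. Since $K$ is longest, $|A'\cap K_i|\le|K\cap W|=|W|-s$.
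\item By definition, $|A'\setminus K_i|\le\ins_i(W)$.
\item A symbol of $A''\cap Y$ lies in $W$ but does not stand between $u$ and $v$ in $\pi_i$. It is thus outside $K_i$, and so $|A''\cap Y|\le\del_i(W)$.
\end{itemize}
The set $A''\setminus Y$ is a common subsequence of $\sigma'$ and $\pi_i$ that contains $u$ and $v$ and nothing between them. The set $K_i\cap W$ stands between $u$ and $v$ in both of these permutations, in increasing order. Their union is a common subsequence, and therefore
\begin{align*}
\LCS(\sigma',\pi_i)
&\ge|A|-|A'|-|A''\cap Y|+|K_i\cap W|\\
&\ge|A|-\bigl(|W|-s+\ins_i(W)\bigr)-\del_i(W)+\bigl(|W|-\del_i(W)\bigr)\\
&\ge\LCS(\sigma,\pi_i)+s-2\mu_i(W).
\end{align*}
We use this bound for the regular indices and~\eqref{eq:any} for the others. By the optimality of $\sigma$,
\[
0\le\cost(\sigma')-\cost(\sigma)\le\frac m4\,s-\frac{3m}4\,s+2m\,\nu(W),
\]
which is equivalent to $s\le4\nu(W)$.
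\end{proof}

\thmRigid*
\begin{proof}
The size bound is~\eqref{eq:Hsize}. Let $\sigma$ be an optimal median, with $K$, $X$, and $X^+$ as above. It suffices to prove $X\subseteq H$, because then $\Sigma\setminus H$ is contained in the common subsequence $K$ of $\sigma$ and $\rho$.

Let $x\in X$. Let $u<x<v$ be the nearest integers outside $X^+\cup H_0$, possibly sentinels, and let $W=(u,v)$. All symbols of $W$ belong to $X^+\cup H_0$. A symbol of $W\cap X^+$ lies in a $(4\cdot\one_X)$-dense window. All symbols of that window belong to $X^+$, so the window avoids $u$ and $v$ and is contained in $W$. Lemmas~\ref{lem:cover} and~\ref{lem:repair} now give
\[
|W|\le|W\cap X^+|+|W\cap H_0|\le8|X\cap W|+|W\cap H_0|\le32\nu(W)+\one_{H_0}(W).
\]
Thus $W$ is $(32\nu+\one_{H_0})$-dense, and $x\in H$.
\end{proof}

\subsection{Fixed-Parameter Tractability by $\Delta$ and by $d$}

Let $H\subseteq\Sigma$, let $h=|H|$, and let $\beta$ be a permutation of $\Sigma\setminus H$. A \emph{candidate} is a permutation of $\Sigma$ that contains $\beta$ as a subsequence. Throughout this subsection, $w$ is an integer such that
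\begin{equation}\label{eq:w}
\LCS(\beta,\pi_i)\ge n-w\qquad\text{for all }i\in[m].
\end{equation}
We give two ways to find a cheapest candidate. For $h=0$ the only candidate is $\beta$, so assume $h\ge1$. The first way adds a subset of $H$ to the classical dynamic program for multiple alignment~\cite{Sankoff}, restricted to a band as in~\cite{Ukkonen}.

\begin{lemma}\label{lem:few}
A cheapest candidate can be found in $2^h(4w+2)^m\cdot(mn)^{\Oh(1)}$ time.
\end{lemma}
\begin{proof}
We write the candidate from left to right. A state is a tuple $(b,S,j_1,\dots,j_m)$. It records that the first $b$ symbols of $\beta$ and the symbols of $S\subseteq H$ have been written. It also records the position $j_i$ of the last matched symbol of $\pi_i$, with $j_i=0$ if there is none. We keep only the states with $|j_i-b-|S||\le w$ for all $i$.

A transition writes a symbol $x$, which is either the next symbol of $\beta$ or an element of $H\setminus S$. It also chooses a set $T$ of indices $i$ for which $x$ occurs after position $j_i$ in $\pi_i$. It advances these pointers to $x$ and earns $|T|$.

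A path from the initial state to a state in which all symbols are written describes a candidate together with a common subsequence with each input. Its earnings are the total size of these subsequences. Conversely, take a candidate and longest common subsequences with the inputs. By~\eqref{eq:w}, each of them omits at most $w$ symbols. Suppose that $c_i$ of the first $\ell$ written symbols are matched in $\pi_i$. Then $0\le\ell-c_i\le w$ and $0\le j_i-c_i\le w$, so the corresponding path uses only states that we keep.

A path of maximum earnings thus gives a cheapest candidate. The state graph is acyclic, has at most $(n+1)2^h(2w+1)^m$ states, and has at most $(h+1)2^m$ transitions per state.
\end{proof}

The second way avoids a pointer for each input.

\begin{definition}[Insertions and bursts]
An \emph{insertion} is a sequence $\alpha=(x_1,g_1),\dots,(x_s,g_s)$ with distinct symbols $x_j\in H$ and integers $0\le g_1\le\dots\le g_s\le|\beta|$, called \emph{gaps}. The string $\beta[\alpha]$ is obtained by putting each $x_j$ after the first $g_j$ symbols of $\beta$, where symbols with the same gap appear in the listed order. We define
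\[
\gain(\alpha)=\sum_{i=1}^m\bigl(\LCS(\beta[\alpha],\pi_i)-\LCS(\beta,\pi_i)\bigr).
\]
A \emph{burst} is a nonempty insertion in which consecutive gaps differ by at most $4w$.
\end{definition}

\begin{lemma}\label{lem:additive}
Let the insertion $\alpha$ be the concatenation of nonempty insertions $\alpha_1$ and $\alpha_2$. If the first gap of $\alpha_2$ exceeds the last gap of $\alpha_1$ by more than $4w$, then $\gain(\alpha)=\gain(\alpha_1)+\gain(\alpha_2)$.
\end{lemma}
\begin{proof}
Fix $i$. For each of the strings $\beta$, $\beta[\alpha_1]$, $\beta[\alpha_2]$, and $\beta[\alpha]$, choose a longest common subsequence with $\pi_i$. By~\eqref{eq:w}, each omits at most $w$ symbols of $\Sigma$. More than $4w$ symbols of $\beta$ separate $\alpha_1$ from $\alpha_2$, so one of these symbols, say $u$, belongs to all four subsequences. We have
\[
\beta[\alpha]_{<u}=\beta[\alpha_1]_{<u},\quad
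\beta[\alpha_2]_{<u}=\beta_{<u},\quad
\beta[\alpha]_{>u}=\beta[\alpha_2]_{>u},\quad
\beta[\alpha_1]_{>u}=\beta_{>u}.
\]
Applying~\eqref{eq:split} at $u$ to the four strings gives
\[
\LCS(\beta[\alpha],\pi_i)+\LCS(\beta,\pi_i)=\LCS(\beta[\alpha_1],\pi_i)+\LCS(\beta[\alpha_2],\pi_i).
\]
The lemma follows by summing over $i$.
\end{proof}

\begin{lemma}\label{lem:many}
A cheapest candidate can be found in $\bigl(2h(4w+1)\bigr)^h\cdot(mn)^{\Oh(1)}$ time.
\end{lemma}
\begin{proof}
The cheapest candidates are the strings $\beta[\alpha]$ where $\alpha$ has maximum gain among the insertions of all of $H$. A burst is determined by its first gap, its sequence of symbols, and the differences of consecutive gaps. So there are at most $(n+1)h\,(h(4w+1))^h$ bursts. We list them and compute their gains.

For a nonempty $S\subseteq H$ and a gap $g$, let $F(S,g)$ be the largest gain of an insertion with symbol set $S$ and last gap $g$. Such an insertion is either a burst, or it is a shorter insertion followed by a burst that starts more than $4w$ gaps later. By Lemma~\ref{lem:additive}, $F(S,g)$ is therefore the maximum of the following values, taken over all bursts $\alpha$ with last gap $g$ and symbol set $S'\subseteq S$:
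\begin{itemize}[nosep]
\item $\gain(\alpha)$, if $S'=S$;
\item $F(S\setminus S',g')+\gain(\alpha)$, if $S'\neq S$, for every gap $g'$ such that $g'+4w$ is smaller than the first gap of $\alpha$.
\end{itemize}
We fill in the $2^h(n+1)$ entries in order of increasing $|S|$ and return an insertion that attains $\max_gF(H,g)$.
\end{proof}

\thmMain*
\begin{proof}
Let $\rho$ be an input of least cost. If $\cost(\rho)>2d$, we reject, which is correct by Observation~\ref{obs:best}. Otherwise we compute $H$ by Theorem~\ref{thm:rigid} and put $\beta=\rho|_{\Sigma\setminus H}$. Then every optimal median is a candidate, and
\[
h\le256\cost(\rho)/m\le\min\{512\avg,\,256\Delta\}.
\]
Deleting $H$ from a longest common subsequence of $\rho$ and $\pi_i$ shows that~\eqref{eq:w} holds with $w=h+\Delta\le257\Delta$.

If $m\le h$, we apply Lemma~\ref{lem:few}, in time $2^h(\Delta+1)^{\Oh(m)}(mn)^{\Oh(1)}$. If $h<m$, we apply Lemma~\ref{lem:many}, in time $(\Delta+1)^{\Oh(h)}(mn)^{\Oh(1)}$. In both cases the exponent of $\Delta+1$ is $\Oh(\min\{m,\avg\})$. We obtain an optimal median and compare its cost with $d$.
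\end{proof}

\corTimes*
\begin{proof}
For (a), note that the algorithm has $h\le256\Delta$ whatever the value of $d$, and runs in time $(\Delta+1)^{\Oh(h)}(mn)^{\Oh(1)}$ in both of its cases. For (b) and (c), we may assume $m\ge2$ and $\Delta\le\cost(\rho)\le2d$. If $m^2\log d=\Oh(d)$, then $(\Delta+1)^{\Oh(m)}=2^{\Oh(d/m)}$, which proves (b). This covers all $m\le d^{1/3}$. For larger $m$ we have $\Delta\le2m^3$, so $(\Delta+1)^{\Oh(\avg)}=m^{\Oh(d/m)}$. Finally, $m^{1/m}\le2$.
\end{proof}

\thmScheme*
\begin{proof}
Choose $\rho$, $H$, and $\beta$ as in the proof of Theorem~\ref{thm:main}, using all inputs. Let $D=\cost(\rho)/m\le2\avg$ and $\eta=\varepsilon/512$. Discard the inputs at distance more than $D/\eta$ from $\rho$; there are at most $\eta m$ of them. The remaining inputs satisfy~\eqref{eq:w} with $w=h+\lfloor D/\eta\rfloor$. Lemma~\ref{lem:many} finds a candidate $\sigma$ that is cheapest for these inputs within the stated time.

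An optimal median $\sigma^*$ of the whole instance is a candidate, so $\sigma$ is at least as cheap as $\sigma^*$ on the remaining inputs. Any two candidates are at distance at most $h\le256D$. By the triangle inequality on the discarded inputs,
\[
\cost(\sigma)\le\cost(\sigma^*)+\eta m\cdot256D\le(1+\varepsilon)\OPT.\qedhere
\]
\end{proof}

\subsection{Lower Bound for a Fixed Number of Permutations}

We recall the reduction of Azgor et al.~\cite{Four} in a form that displays the parameter.

\thmFour*
\begin{proof}
Take a 3-CNF formula. For each variable, add one tautological clause of suitable length so that the variable has equally many positive and negative occurrences. The size grows by a constant factor. Let the new formula have $q$ clauses and $L$ literal occurrences, and use one symbol for each occurrence.

Let $\gamma_1$ list the occurrences clause by clause, and let $\gamma_2$ arise by reversing each clause. Let $\delta_1$ list them variable by variable, with the block of positive occurrences before the block of negative ones, and let $\delta_2$ arise by exchanging the two blocks of each variable. For a set $S$ of occurrences with complement $S'$, put
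\[
\operatorname{score}(S)=\LCS(\gamma_1|_S,\gamma_2|_S)+\LCS(\delta_1|_{S'},\delta_2|_{S'}).
\]
The first term counts the clauses that meet $S$. The second is at most $L/2$, with equality exactly when every variable has one of its blocks inside $S'$. Hence some $S$ has score $q+L/2$ if and only if the formula is satisfiable, and no score is larger.

Let $Z$ be a string of $3L+1$ new symbols. The inputs are $\gamma_1Z$, $\gamma_2Z$, $Z\delta_1$, and $Z\delta_2$, and the budget is $d=3L-q-L/2$. For every $S$, the permutation $\gamma_1|_S\,Z\,\delta_1|_{S'}$ has cost at most $3L-\operatorname{score}(S)$.

Conversely, let $\cost(\sigma)\le d<|Z|$, and fix longest common subsequences of $\sigma$ with the four inputs. Some $z\in Z$ belongs to all four. Let $S$ be the set of occurrences before $z$ in $\sigma$. Outside $Z$, the first two subsequences use only $S$ and the last two use only $S'$. By the triangle inequality on $S$ and on $S'$, their sizes sum to at most $4|Z|+|S|+|S'|+\operatorname{score}(S)$. So $\cost(\sigma)\ge3L-\operatorname{score}(S)$, and the formula is satisfiable.

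Taking $m/4$ copies of each input multiplies the budget by $m/4$. The resulting instance has $d/m\le L$, and the theorem follows from~\ref{L:sat}.
\end{proof}

\section{The Complexity of \textsc{Ulam Metric $k$-Median}}\label{sec:k}

A solution partitions the inputs into at most $k$ \emph{clusters}, and each cluster pays the cost of its own optimal median. We first prove the lower bound on the exponent and then give the algorithm.

\subsection{Parameterization by $d$}

We describe the hard instances as vectors and convert them to permutations. The conversion extends the encoding of bit strings in~\cite{Bai} to arbitrary values.

\begin{lemma}\label{lem:vectors}
Let $Q_1,\dots,Q_r$ be finite sets. There is a polynomial-time map from $Q_1\times\dots\times Q_r$ to permutations with the following property. For any $s$ vectors, an optimal median of their images has cost $\sum_{j=1}^r(s-M_j)$, where $M_j$ is the largest number of these vectors that share a value in coordinate $j$.
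\end{lemma}
\begin{proof}
For coordinate $j$, take a fixed string of $|Q_j|-1$ new symbols and one more symbol, whose position in that string encodes the value. Different values give different segments, at distance one from each other. Concatenate the segments in the order of the coordinates. The image of a vector of most frequent values has cost at most $\sum_j(s-M_j)$.

Conversely, the distance from any permutation $\sigma$ to an image is at least the sum of the distances between their restrictions to the segment alphabets. The restriction of $\sigma$ to the $j$th alphabet equals the $j$th segment of at most $M_j$ of the images, and is at distance at least one from the others.
\end{proof}

\thmKLower*
\begin{proof}
Take an instance $(F,G)$ of \ref{L:psi}. We may assume that $F$ has no isolated vertices, and that $G$ has edges between $V_a$ and $V_b$ only for $ab\in E(F)$. Add three universal vertices to $F$ and to $G$, each with its own class. This multiplies the number of edges of $F$ by at most a constant and makes its minimum degree at least three. Let $F$ now have $p$ vertices and $e$ edges, so $p\le e$. We may assume that $G$ has $m\ge e$ edges.

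We create one vector for each edge $f=uv$ of $G$, where $u\in V_a$ and $v\in V_b$.
\begin{itemize}
\item There is a \emph{selector} coordinate for each vertex of $F$. The vector has value $u$ in coordinate $a$, value $v$ in coordinate $b$, and the \emph{private} value $f$ in all other selector coordinates.
\item There are $p+3$ \emph{signature} coordinates for each edge of $G$. The vector has value $1$ in those of $f$ and value $0$ in all others.
\end{itemize}
We convert the vectors by Lemma~\ref{lem:vectors}, and we set $k=m-e+1$ and $d=e(2p+1)$.

A cluster with $s\ge2$ members has cost
\begin{equation}\label{eq:cluster}
s(p+3)+ps-\sum_{a\in V(F)}M_a,
\end{equation}
where $M_a$ is the largest multiplicity in selector coordinate $a$. Each member has only two selector values that are not private. So $\sum_aM_a\le p+2s$, and the cost is at least $s(p+1)+p(s-1)$.

Suppose that $G$ contains the required copy of $F$. Put its $e$ edges into one cluster and leave all other inputs alone, which gives $k$ clusters. Then $\sum_aM_a\ge2e$, and the cost~\eqref{eq:cluster} is at most $d$.

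Conversely, consider a solution, and let $s_1,\dots,s_r$ be the sizes of its clusters with at least two members. We have $\sum_j(s_j-1)\ge m-k=e-1$. If $\sum_js_j\ge e+1$, then the total cost is at least $(e+1)(p+1)+p(e-1)=d+1$. Hence $r=1$ and $s_1=e$, and~\eqref{eq:cluster} gives $\sum_aM_a\ge2e$ for this cluster.

Choose a most frequent value in each selector coordinate. Suppose that $z$ of the chosen values are private; the others are vertices $v_a\in V_a$. At least $3z/2$ edges of $F$ touch the $z$ coordinates with private values. So at most $e-3z/2$ members of the cluster have both endpoints chosen, and every other member has at most one endpoint chosen. It follows that
\[
2e\le\sum_aM_a\le z+e+(e-3z/2).
\]
Thus $z=0$, and all $e$ members have both endpoints chosen. They form a copy of $F$. Since $d=\Oh(e^2)$ and the instance has polynomial size, the theorem follows from~\ref{L:psi}.
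\end{proof}

\subsection{A Single-Exponential Algorithm for $k+d$}

We use the kernel of Bai et al.~\cite{Bai}. In polynomial time it produces an equivalent instance with $\Oh(d^2+dk)$ permutations of $\Oh(d^4+d^2k^2)$ symbols, without increasing $k$ or $d$.

\thmKUpper*
\begin{proof}
The case $d=0$ is trivial. Otherwise we apply the kernel, after which $mn\le(k+d)^{\Oh(1)}$. We have $k+d\le k(d+1)$ and $(d+1)^{\sqrt d}=2^{\Oh(d)}$. It therefore suffices to solve the reduced instance in $2^{\Oh(d)}(mn)^{\Oh(\sqrt d)}$ time.

Call the distinct permutations of $\Pi$ \emph{types}, and let $M$ be their number. We may assume that all copies of a type are in the same cluster. For a set $C$ of types, let $c(C)$ be the optimal median cost of all their copies. The instance is a YES-instance exactly when there are disjoint sets $C_1,\dots,C_r$, each with at least two types, such that
\[
\sum_j(|C_j|-1)\ge M-k\qquad\text{and}\qquad\sum_jc(C_j)\le d.
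\]
Since $c(C)\ge|C|-1\ge|C|/2$, these sets contain at most $s=\min\{M,2d\}$ types in total. We run through the family of colorings of the types with $s$ colors from Section~\ref{sec:prelim}. For any solution, one of the colorings is injective on $\bigcup_jC_j$.

Fix a coloring. For each set $T$ of at least two colors, let $c_T$ be the least value of $c(C)$ over the sets $C$ that consist of one type of each color in $T$. We put $c_T=\infty$ if there is no such set or if this value exceeds $d$. We compute $c_T$ as follows.
\begin{itemize}
\item \textbf{Small clusters.} If $|T|\le\sqrt d$, we try all of the at most $M^{\sqrt d}$ sets $C$. For each we apply Corollary~\ref{cor:times}(c) with budget $d$, which takes $2^{\Oh(d)}(mn)^{\Oh(1)}$ time and yields $c(C)$ whenever $c(C)\le d$.
\item \textbf{Large clusters.} If $|T|>\sqrt d$ and $c_T\le d$, then the median of a best set $C$ is within distance $d/|T|<\sqrt d$ of one of its types. We try all of the at most $Mn^{2\sqrt d}$ permutations $\sigma$ that are this close to some type. For each $\sigma$ and each color in $T$, we take the type of that color whose copies have the least total distance to $\sigma$. Every resulting sum is at least the cost $c(C')$ of the chosen set $C'$, and the smallest sum equals $c_T$ whenever $c_T\le d$.
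\end{itemize}

It remains to decide whether there are disjoint color sets $T_1,\dots,T_r$ with $\sum_j(|T_j|-1)\ge M-k$ and $\sum_jc_{T_j}\le d$. A dynamic program over the set of colors used and the value of the first sum does this in $3^s\cdot s^{\Oh(1)}$ steps. Disjoint color sets give disjoint sets of types, so every accepted instance has a solution. Conversely, a solution is found under any coloring that is injective on it. There are $2^{\Oh(d)}M^{\Oh(1)}$ colorings and at most $4^d$ sets $T$, which gives the claimed running time.
\end{proof}

\section{Conclusion}

All optimal Ulam medians share a computable order on all but $\Oh(\avg)$ symbols. Placing the remaining symbols is fixed-parameter tractable in the diameter and $\Wone$-hard in the average distance. Under ETH, the running times $2^{\Oh(\Delta\log\Delta)}$ and $2^{\Oh(d)}$ are optimal.

Two logarithmic gaps remain. For one median and $m=\Theta(\avg)$ inputs, our algorithm takes $2^{\Oh(\avg\log\avg)}$ time. The construction behind Theorem~\ref{thm:four} gives only the lower bound $2^{\Omega(\avg)}$, and Theorem~\ref{thm:average} needs more inputs. Which bound is correct in this range? For $k$ medians, is the right exponent of $k$ of order $\sqrt d$ or $\sqrt d/\log d$?

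Our results do not improve the approximation ratio that is achievable in polynomial time, and the optimal ratio remains unknown. By Theorem~\ref{thm:rigid}, an approximation algorithm only needs to place $\Oh(\avg)$ symbols, which may help with this question. Finally, our arguments rely on each symbol occurring once. Is the median of general strings under edit distance fixed-parameter tractable in the diameter of the input?

\end{document}
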